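\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,array}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks

\begin{document}

\title{On bases for the principal vacuum spaces of all standard $A_2^{(2)}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of the principal vacuum space of every standard $A_2^{(2)}$-module, at every level. After completing the principal Heisenberg algebra to a full free boson, we show that each standard module has a basis of monomials in the modes of an intertwining vertex operator, with difference conditions on adjacent modes only. The monomials that meet all the conditions with equality are indexed by bounded Motzkin paths, and they extend uniquely to a basis of the vacuum space. The level enters the conditions only through the ceiling on the paths.
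\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a standard module of positive level for an affine Lie algebra. Under the principal Heisenberg subalgebra, $L$ is the tensor product of a Fock space and a vacuum space $\Omega$. The graded dimension of $\Omega$, called the principal character, is an infinite product \cite{LM}. At level $3$ for $A_1^{(1)}$, one gets the products in the Rogers--Ramanujan identities
\[
\sum_{n\geq0}\frac{q^{n^2}}{(q)_n}=\frac{1}{(q,q^4;q^5)_\infty},\qquad
\sum_{n\geq0}\frac{q^{n^2+n}}{(q)_n}=\frac{1}{(q^2,q^3;q^5)_\infty}.
\]
Here $(x)_n=(x;q)_n=\prod_{0\leq j<n}(1-xq^j)$, and several arguments denote a product of such symbols. Lepowsky and Wilson explained the sums by finding bases of $\Omega$ made of monomials in the modes of a vertex operator, subject to difference conditions. Such bases exist for all standard $A_1^{(1)}$-modules \cite{LW1,LW2,MP}.

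We consider $A_2^{(2)}$. Fix a level $\ell\geq1$ and put $k=\lfloor\ell/2\rfloor$. The standard modules of level $\ell$ are $L_c=L((\ell-2c)\Lambda_0+c\Lambda_1)$ for $0\leq c\leq k$. With $N=\ell+3$ and $s=c+1$, the vacuum space $\Omega_c\subset L_c$ has graded dimension
\begin{equation}\label{eq:chi}
\chi_c(q)=\frac{(q^s,q^{N-s},q^N;q^N)_\infty\,(q^{N-2s},q^{N+2s};q^{2N})_\infty}{(q)_\infty};
\end{equation}
see \cite{LM} and \cite[Section 5]{KR}. Kanade and Russell \cite{KR} found sum-sides for all these products, in six families, and stressed the problem of a combinatorial interpretation coming from representation theory.

So far this problem has been attacked one level at a time. Level $3$ gives Capparelli's identities \cite{Cap}; see also \cite{BKP}. At level $4$, Nandi's spanning sets \cite{Nan} are bases by the work of Takigiku and Tsuchioka \cite{TT}. At level $5$, Capparelli, Meurman and Primc \cite{CMP} have found $34$ conditions, and their list is incomplete. Perfect crystals give combinatorial models at higher levels (see, for instance, \cite{Han}), but these describe the whole module and not its vacuum space.

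In this paper we treat all levels at once. Call $0,1,\dots,k$ \emph{heights}. A pair of heights $(a,b)$ is an \emph{allowed step} if $|a-b|\leq1$, except that $(k,k)$ is not allowed when $\ell$ is even. A \emph{path from $c$} is a sequence $\ba=(a_0,a_1,\dots)$ with allowed steps, with $a_0=c$, and with $a_i=0$ for all large $i$. Put
\begin{equation}\label{eq:H}
H(a,b,a')=\begin{cases}2& b>\max(a,a'),\\ 1& b=\max(a,a')>0,\\ 0&\text{otherwise},\end{cases}
\qquad H_i=H(a_{i-1},a_i,a_{i+1}),\qquad E(\ba)=\sum_{i\geq1}iH_i .
\end{equation}
Let $\bm=(m_1,m_2,\dots)$ be a sequence of integers, almost all zero. We call $(\ba,\bm)$ \emph{admissible} if
\begin{equation}\label{eq:diff}
m_i-m_{i+1}\geq H_i\qquad(i\geq1),
\end{equation}
and \emph{minimal} if equality holds for all $i$. Each path has exactly one minimal sequence $\bm(\ba)$, and its sum is $E(\ba)$.

The principal Heisenberg algebra has modes only in degrees $\pm1$ modulo $6$. We supply the others by setting
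\[
\tL_c=L_c\otimes\CC[y_m: m>0,\ m\not\equiv\pm1\ (\mathrm{mod}\ 6)],
\]
so that $\tL_c$ is $\Omega_c$ tensored with one free boson. In Section \ref{sec:ops} we attach to each allowed step $(a,b)$ a vertex operator $\Phi^{ab}(z)=\sum_m\Phi^{ab}_mz^m$, whose modes map $\tL_b$ to $\tL_a$. The highest weight vector $v_0$ of $L_0$ is fixed by $\Phi^{00}_0$. Hence the monomial
\[
M(\ba,\bm)=\Phi^{a_0a_1}_{m_1}\Phi^{a_1a_2}_{m_2}\cdots\Phi^{a_{n-1}a_n}_{m_n}v_0
\]
is independent of $n$ for large $n$.

\begin{thm}\label{thm:main}
Let $\ell\geq1$ and $0\leq c\leq k$.
\begin{enumerate}
\item The monomials $M(\ba,\bm)$, for $\ba$ a path from $c$ and $(\ba,\bm)$ admissible, form a basis of $\tL_c$.
\item For each path $\ba$ from $c$ there is a unique vector in $\Omega_c$ of the form
\[
\omega(\ba)=M(\ba,\bm(\ba))+(\text{a linear combination of admissible monomials that are not minimal}).
\]
It has degree $E(\ba)$, and the vectors $\omega(\ba)$ form a basis of $\Omega_c$.
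\end{enumerate}
\end{thm}

Two choices make this possible. First, we use an intertwining operator for the three-dimensional representation in place of the currents. The Heisenberg algebra then acts on correlation functions as multiplication by power sums. Second, the added modes give us \emph{all} symmetric polynomials. On leading terms, these add columns to the partition $\bm$, so passing to the vacuum space amounts to removing as many columns as possible. The difference conditions come from quadratic relations that do not depend on the level, together with five explicit relations at the boundary.

Several of the ideas have earlier sources. Monomials in the modes of an intertwining operator, indexed by rigged paths, were used for Virasoro minimal models by Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT}. Semi-infinite monomials with an added boson occur in the Fock spaces of \cite{KMPY}, and an added boson is also present in the cylindric partition model for type $A$ \cite{FW}. Removing columns is the mechanism behind descent monomials \cite{GS}. Path sums evaluated by $q$-trinomial coefficients are classical \cite{AB,WPSN}; see also \cite{FPV}. We prove the one we need, but our contribution is the basis.

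We should be clear about the scope. Our monomials are not the ordered monomials in $Z$-operators of \cite{Cap,Nan,CMP}, and we do not complete the level $5$ list of \cite{CMP}. The vectors $\omega(\ba)$ are monomials only up to higher terms. It would be interesting to connect the two kinds of bases, and to find the right intertwining operators in higher rank.

\section{Heisenberg and Motzkin}\label{sec:ops}

Let $\g$ be the algebra of type $A_2^{(2)}$ without its derivation. It has generators $e_i,f_i,h_i$ for $i=0,1$, with $[h_0,e_1]=-4e_1$ and $[h_1,e_0]=-e_0$. The highest weight vector $v_a\in L_a$ has $h_0v_a=(\ell-2a)v_a$ and $h_1v_a=av_a$. We grade $L_a$ so that $v_a$ has degree $0$ and each $f_i$ raises degrees by one. The graded dual $L_a^\vee$ is a right $\g$-module, generated by the functional $v_a^*$ dual to $v_a$.

Let $V$ have basis $u_+,u_0,u_-$, and identify the subscripts with $1,0,-1$. The evaluation representation $x\mapsto x(z)$ is given by $h_1u_\epsilon=\epsilon u_\epsilon$, $h_0=-2h_1$, and
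\begin{align*}
e_1(z)u_-&=zu_+,& e_0(z)u_+&=\sqrt2\,zu_0,& e_0(z)u_0&=\sqrt2\,zu_-,\\
f_1(z)u_+&=z^{-1}u_-,& f_0(z)u_-&=\sqrt2\,z^{-1}u_0,& f_0(z)u_0&=\sqrt2\,z^{-1}u_+ .
\end{align*}
The remaining actions of $e_i$ and $f_i$ on basis vectors are zero. Thus $e_0/\sqrt2+e_1$ acts as $zP$, where $P$ permutes the basis cyclically and fixes
\[
u=u_++u_0+u_- .
\]

We recall the following facts from \cite{KKLW} and \cite[Chapter 14]{Kac}. For $m\equiv\pm1\pmod 6$ there is an element $B_m\in\g$ that lowers degrees by $m$ and has $B_m(z)=(zP)^m$. These elements generate the principal Heisenberg subalgebra: $[B_m,B_{m'}]$ is zero unless $m+m'=0$, and in that case it is a nonzero multiple of the central element. The space $\Omega_a$ is the joint kernel of the $B_m$ with $m>0$. We have $L_a\cong\CC[B_{-m}:m>0]\otimes\Omega_a$, and at level one $\dim\Omega_0=1$.

For the other positive integers $m$, give $y_m$ degree $m$ and put $B_m=m\,\partial/\partial y_m$. Then $\Omega_a=\Omega_a\otimes1$ is the joint kernel of $B_1,B_2,B_3,\dots$ on $\tL_a$. Let $\Sym$ be the ring of symmetric functions, and let the power sum $p_m$ act on $\tL_a^\vee$ by $\xi\mapsto\xi B_m$. Regard $L_a^\vee$ as a subspace of $\tL_a^\vee$ by setting all $y_m=0$. Let $\Omega_a^\vee\subset L_a^\vee$ consist of the functionals that vanish on every $B_{-m}L_a$, for $m>0$ and $m\equiv\pm1\pmod 6$. Then
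\begin{equation}\label{eq:free}
\tL_a^\vee\cong\Omega_a^\vee\otimes\Sym,\qquad\text{with graded dimension }\chi_a(q)/(q)_\infty .
\end{equation}

An \emph{intertwiner} from $L_b$ to $L_a$ is a series $\varphi(v;z)=\sum_{m\in\ZZ}\varphi_m(v)z^m$, linear in $v\in V$, where $\varphi_m(v):L_b\to L_a$ raises degrees by $m$ and
\begin{equation}\label{eq:int}
[x,\varphi(v;z)]=\varphi(x(z)v;z)\qquad(x\in\g).
\end{equation}
The next lemma is standard; compare \cite{DJO}.

\begin{lem}\label{lem:int}
If $(a,b)$ is an allowed step, the intertwiners from $L_b$ to $L_a$ are the multiples of a single one, $\varphi^{ab}$, normalized by $\langle v_a^*,\varphi^{ab}_0(u_{a-b})v_b\rangle=1$. Otherwise there is no nonzero intertwiner.
\end{lem}
\begin{proof}
Setting $z=1$ identifies intertwiners with maps of right modules $L_a^\vee\to(V\otimes L_b)^*$. We use the presentation of standard modules in \cite[Corollary 10.4]{Kac}. If $s_i$ is the eigenvalue of $h_i$ on $v_a$, such a map is the same as a functional $\theta$ with $\theta f_i=0$, $\theta h_i=s_i\theta$ and $\theta e_i^{s_i+1}=0$. The last condition is automatic, since $V\otimes L_b$ is a sum of finite-dimensional modules for each $\langle e_i,f_i,h_i\rangle$.

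By the presentation of $L_b$, the map $v\mapsto v\otimes v_b$ induces an isomorphism
\[
V\big/\big(f_0^{\ell-2b+1}V+f_1^{b+1}V\big)\cong(V\otimes L_b)\Big/\sum_if_i(V\otimes L_b).
\]
So $\theta$ is determined by $\theta(u_{a-b}\otimes v_b)$, and this value is arbitrary if $u_{a-b}$ survives on the left. The vector $u_-$ is killed exactly when $b=0$, the vector $u_+$ exactly when $b=k$, and the vector $u_0$ exactly when $2b=\ell$.
\end{proof}

Define
\[
\Phi^{ab}(z)=\varphi^{ab}(u;z)\otimes\exp\Big(\sum_{m>0,\ m\not\equiv\pm1\ (\mathrm{mod}\ 6)}\frac{y_mz^m}{m}\Big).
\]
Then $\Phi_0^{ab}v_b=v_a$, and $\Phi^{ab}_mv_b=0$ for $m<0$. Since $Pu=u$,
\begin{equation}\label{eq:BPhi}
[B_m,\Phi^{ab}(z)]=z^m\Phi^{ab}(z)\qquad\text{for every }m>0 .
\end{equation}

\section{Locating leading terms}

\subsection{General strategy}
Let $\mathcal P_n$ be the set of sequences $\ba=(a_0,\dots,a_n)$ with allowed steps, $a_0=c$ and $a_n=0$. For $\xi\in\tL_c^\vee$, consider the family of formal series
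\[
F_n(\xi)=\Big(\big\langle\xi,\Phi^{a_0a_1}(z_1)\cdots\Phi^{a_{n-1}a_n}(z_n)v_0\big\rangle\Big)_{\ba\in\mathcal P_n}.
\]
By \eqref{eq:BPhi}, the map $F_n$ is $\Sym$-linear, where $\Sym$ acts on the series by multiplication by symmetric polynomials in $z_1,\dots,z_n$.

A \emph{term} is a pair $(\ba,\bm)\in\mathcal P_n\times\ZZ^n$. Its coefficient in $F_n(\xi)$ is the coefficient of $z_1^{m_1}\cdots z_n^{m_n}$ in the component $\ba$, namely $\langle\xi,M(\ba,\bm)\rangle$. We call the term admissible if \eqref{eq:diff} holds for $i<n$ and $m_n\geq0$.

Write $(\ba,\bm)\succ(\ba',\bm')$ if $\bm>\bm'$ lexicographically, or if $\bm=\bm'$ and $\ba<\ba'$ lexicographically. If $\xi$ is homogeneous of degree $d$, every term occurring in $F_n(\xi)$ has all partial sums $m_1+\dots+m_i$ at most $d$. So a nonzero $F_n(\xi)$ has a largest term, its \emph{leading term}.

We show that leading terms are admissible, and that $F_n$ is injective in each degree once $n$ is large. A count will then show that every admissible term is a leading term.

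\subsection{Two operators}
Fix heights $a,a'$. Call $b$ \emph{allowed} if $(a,b)$ and $(b,a')$ are allowed steps. Let $\g$ act on $R=V\otimes V\otimes\CC[z^{\pm1},w^{\pm1}]$ by $x(z)\otimes1+1\otimes x(w)$. For $\xi\in L_a^\vee$, $\eta\in L_{a'}$ and allowed $b$, put
\[
\langle\xi|v\otimes v'|\eta\rangle_b=\langle\xi,\varphi^{ab}(v;z)\varphi^{ba'}(v';w)\eta\rangle,
\]
and extend this to $R$, linearly over Laurent polynomials.

\begin{lem}\label{lem:two}
Let $(G_b)_b$ be a nonzero homogeneous finite sum of families $\big(Q(z,w)\langle\xi|u\otimes u|\eta\rangle_b\big)_b$, where each $Q$ is a symmetric polynomial. Let $z^mw^{m'}$ be the monomial with largest $m$ that occurs in some $G_b$, and let $b$ be the least index for which it occurs. Then $m-m'\geq H(a,b,a')$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to polynomials.}
Put $T_b(W)=\langle v_a^*|W|v_{a'}\rangle_b$. By \eqref{eq:int},
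\begin{equation}\label{eq:ward}
\langle\xi x|W|\eta\rangle_b-\langle\xi|W|x\eta\rangle_b=\langle\xi|xW|\eta\rangle_b .
\end{equation}
Use this first to move all $e_i$ off $\xi$, and then to move all $f_i$ off $\eta$. The result is $\langle\xi|W|\eta\rangle_b=T_b(XW)$ for some $X\in U(\g)$ that does not depend on $b$.

Let $\zeta=e^{2\pi i/3}$. Define $\beta:V\otimes V\to\CC$ by $\beta(u_\epsilon\otimes u_{-\epsilon})=\zeta^{-\epsilon}$, with $\beta=0$ on the other basis tensors. A check on the generators gives
\[
\beta\big(x(z)v\otimes v'+v\otimes x(-\zeta z)v'\big)=0\qquad(x\in\g).
\]
Let $\cW$ be the set of $W\in R$ that are fixed by the simultaneous exchange of the two tensor factors and the two variables, and that satisfy $\beta(W)=0$ at $w=-\zeta z$. This space is stable under $\g$ and under multiplication by symmetric Laurent polynomials. It contains $u\otimes u$, since $1+\zeta+\zeta^2=0$. Hence $G_b=T_b(W)$ for a single $W\in\cW$ and all allowed $b$.

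The maps $T_b$ preserve total degree in $z,w$, and they vanish on tensors of $h_1$-weight other than $a-a'$. So we may take $W$ homogeneous and of the form
\[
W=\sum_bW_b(z,w)\,u_{a-b}\otimes u_{b-a'},\qquad W_b(z,w)=W_{a+a'-b}(w,z).
\]
This sum runs over all integers $b$ within distance one of both $a$ and $a'$, whether allowed or not.

Let $z^jw^{j'}$ be the monomial with largest $j$ in $W$, and let $t_b$ be its coefficient in $W_b$. Call $t=(t_b)$ the \emph{top} of $W$ and $\sigma=j-j'$ its \emph{spread}. By symmetry, $\sigma\geq0$. The series $T_b(u_\epsilon\otimes u_{\epsilon'})$ is a power series in $w/z$. Its constant term is $1$ if $(\epsilon,\epsilon')=(a-b,b-a')$, and $0$ otherwise. Therefore
\begin{equation}\label{eq:top}
G_b=t_b\,z^jw^{j'}+(\text{lower powers of }z)\qquad\text{for allowed }b .
\end{equation}

\emph{Step 2: small spread.} We claim:
\begin{enumerate}
\item[(A)] if $\sigma=0$, then all the $t_b$ are equal;
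\item[(B)] if $\sigma=1$ and $a=a'$, then $t_a=t_{a+1}$.
\end{enumerate}
For $a\neq a'$ there are at most two indices $b$, and (A) follows from symmetry. For $a=a'$ we also have
\[
\zeta^{-1}W_{a-1}+W_a+\zeta W_{a+1}=0\quad\text{at }w=-\zeta z .
\]
If $\sigma=0$, symmetry gives $t_{a-1}=t_{a+1}$, and this relation gives $t_a=t_{a+1}$. If $\sigma=1$, then $W_b=(zw)^{j'}(zt_b+wt_{2a-b})$, and the relation becomes $(1-\zeta)(t_a-t_{a+1})=0$.

\emph{Step 3: the boundary.} We show that $W$ can be chosen with $t_b\neq0$ for some allowed $b$. Since $G\neq0$, at least one index is allowed. The indices that are not allowed are:
\begin{itemize}
\item $b=-1$, when $a=a'=0$;
\item $b=k+1$, when $a=a'=k$;
\item $b=k$, when $\ell$ is even and $k\in\{a,a'\}$.
\end{itemize}
Table \ref{tab:ker} lists five tensors, with the symbol $\otimes$ omitted. Each is obtained by applying an element of $U(\g)$ to a constant symmetric tensor of nonzero weight, and then multiplying by a scalar and a power of $zw$. So each lies in $\cW$.

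\begin{table}[ht]
\caption{Relations at the boundary}\label{tab:ker}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c||c|c|}\hline
$(a,a')$ & source & tensor & support of top & spread\\ \hline\hline
$(0,0)$ & $f_1(u_+u_+)$ & $z\,u_+u_-+w\,u_-u_+$ & $-1$ & $1$\\
$(k,k)$ & $f_0^2(u_-u_-)$ & $z^2u_-u_++2zw\,u_0u_0+w^2u_+u_-$ & $k+1$ & $2$\\
$(k,k)$, $\ell$ even & $f_0(u_-u_0+u_0u_-)$ & $z(u_-u_++u_0u_0)+w(u_0u_0+u_+u_-)$ & $k,\ k+1$ & $1$\\
$(k-1,k)$, $\ell$ even & $f_0(u_-u_-)$ & $z\,u_-u_0+w\,u_0u_-$ & $k$ & $1$\\
$(k,k-1)$, $\ell$ even & $e_0(u_+u_+)$ & $z\,u_0u_++w\,u_+u_0$ & $k$ & $1$\\ \hline
\end{tabular}
\end{table}

Each of these tensors is killed by every $T_b$. This follows from \eqref{eq:ward}, from $v_a^*f_i=0=e_iv_{a'}$, and from the relations
\[
f_1v_0=0,\qquad f_0^2v_k=0,\qquad\text{and, for even }\ell,\quad f_0v_k=0,\quad v_k^*e_0=0 .
\]

Suppose that $t_b=0$ for all allowed $b$. By (A), $\sigma\geq1$. Then $t$ is a linear combination of tops of tensors in the table whose spread is at most $\sigma$. Indeed, this is immediate except when $\sigma=1$ and $a=a'=k$. In that case (B) gives $t_{k+1}=t_k$. For odd $\ell$ both are zero, and for even $\ell$ we use the third row.

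Multiply these tensors by suitable powers of $z+w$ and $zw$ and subtract them from $W$, so as to cancel its top. This leaves $G$ unchanged and lowers the spread. The spread is nonnegative and $G\neq0$, so the process stops.

\emph{Step 4: conclusion.} By \eqref{eq:top} we now have $(m,m')=(j,j')$, and the index $b$ in the statement is the least allowed index with $t_b\neq0$.

If $\sigma\geq2$, there is nothing to prove. If $\sigma=1$, we must exclude $a=a'=b-1$. In that case $a<k$, so the index $a$ is allowed. By (B), $t_a=t_b\neq0$, which contradicts the choice of $b$.

If $\sigma=0$, then by (A) the index $b$ is the least allowed one. Either $b<\max(a,a')$ or $a=b=a'=0$, and in both cases $H(a,b,a')=0$.
\end{proof}

\subsection{Many operators}

\begin{prop}\label{prop:lead}
If $\xi\in\tL_c^\vee$ is homogeneous and $F_n(\xi)\neq0$, then the leading term of $F_n(\xi)$ is admissible.
\end{prop}
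\begin{proof}
By \eqref{eq:free}, $F_n(\xi)$ is a finite sum of symmetric polynomials times series $F_n(\xi')$ with $\xi'\in L_c^\vee$. In the latter series, $\Phi^{ab}(z)$ may be replaced by $\varphi^{ab}(u;z)$. Let $(\ba,\bm)$ be the leading term. No negative power of $z_n$ occurs, so $m_n\geq0$.

Fix $i<n$. Take the coefficient of $\prod_{j\neq i,i+1}z_j^{m_j}$, keep the heights $a_j$ fixed for $j\neq i$, and let the $i$-th height vary. When a symmetric polynomial is expanded in the variables other than $z_i,z_{i+1}$, its coefficients are symmetric in $z_i,z_{i+1}$. So the result is a family as in Lemma \ref{lem:two}, with endpoints $a_{i-1},a_{i+1}$. By the definition of $\succ$, the monomial and index selected in that lemma are $z_i^{m_i}z_{i+1}^{m_{i+1}}$ and $a_i$. Hence $m_i-m_{i+1}\geq H_i$.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{prop:inj}
If $n\geq\ell(d+c)$, then $F_n$ is injective on the degree $d$ part of $\tL_c^\vee$.
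\end{prop}
\begin{proof}
By \eqref{eq:free}, an element of the kernel gives a relation
\begin{equation}\label{eq:rel}
\sum_jP_j(z_1,\dots,z_n)\,F_n(\xi_j)=0,
\end{equation}
where the $\xi_j\in\Omega_c^\vee$ are homogeneous and linearly independent, and $P_j\in\Sym$ has degree $d-\deg\xi_j$. We show that every $P_j$ is zero by passing to level one.

Let $U$ be the standard module of level one, with highest weight vector $v$. Let $\psi_r(\,\cdot\,;z)$ be its intertwiner from Lemma \ref{lem:int}, acting on the $r$-th factor of $U^{\otimes\ell}$. It satisfies \eqref{eq:int} for the diagonal action of $\g$. Write $\psi_r(z)=\psi_r(u;z)$.

By complete reducibility \cite[Theorem 10.7]{Kac}, $U^{\otimes\ell}$ is a direct sum of graded copies of the modules $L_a$, with finitely many starting in each degree. The vector $\mathbf 1=v^{\otimes\ell}$ generates a copy of $L_0$. The vector
\[
(f_0v\otimes v-v\otimes f_0v)^{\otimes c}\otimes v^{\otimes(\ell-2c)}
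\]
has degree $c$ and generates a copy of $L_c$. Let $\widehat\xi_j$ be the composite of $\xi_j$ with a graded $\g$-linear projection onto this copy.

By Lemma \ref{lem:int}, the component of $\psi_r(z)$ between two summands is a scalar multiple of a power of $z$ times some $\varphi^{ab}(u;z)$. So, for any $r_1,\dots,r_n$, the series $\langle\widehat\xi_j,\psi_{r_1}(z_1)\cdots\psi_{r_n}(z_n)\mathbf 1\rangle$ is a sum of monomials times components of $F_n(\xi_j)$. The monomials and their coefficients do not depend on $j$, and each coefficient of the series receives only finitely many contributions. Thus \eqref{eq:rel} implies
\begin{equation}\label{eq:rel2}
\sum_jP_j(z_1,\dots,z_n)\,\langle\widehat\xi_j,\psi_{r_1}(z_1)\cdots\psi_{r_n}(z_n)\mathbf 1\rangle=0 .
\end{equation}

Let $x_{r,m}$ denote $B_m$ acting on the $r$-th factor, for $m>0$ and $m\equiv\pm1\pmod6$. Since $U$ is a Fock space, $\widehat\xi_j=\mathbf 1^*g_j(x)$ for linearly independent polynomials $g_j$ in the $x_{r,m}$ with $m\leq d+c$. The condition $\widehat\xi_jB_{-m}=0$ says that $\sum_r\partial g_j/\partial x_{r,m}=0$. So each $g_j$ is a polynomial in the differences $x_{r,m}-x_{\ell,m}$.

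Put $\mathbf z_r=\{z_i:r_i=r\}$. By \eqref{eq:int}, the matrix element in \eqref{eq:rel2} equals
\[
g_j\big|_{x_{r,m}=p_m(\mathbf z_r)}\cdot\langle\mathbf 1^*,\psi_{r_1}(z_1)\cdots\psi_{r_n}(z_n)\mathbf 1\rangle .
\]
The second factor is a power series in the ratios $z_{i+1}/z_i$ with constant term $1$, so it can be cancelled from \eqref{eq:rel2}.

Choose the $r_i$ so that every $\mathbf z_r$ has at least $d+c$ elements. Then the $p_m(\mathbf z_r)$ with $m\leq d+c$ are algebraically independent. The $P_j$ are polynomials in the sums $\sum_rp_m(\mathbf z_r)$, while the $g_j$ are linearly independent polynomials in the differences. Sums and differences together are algebraically independent, so every $P_j$ is zero.
\end{proof}

\section{A collection of $q$-trinomials}

For $\delta\in\{+,0,-\}$, define $Z_n^\delta(d)$ by $G^\delta(t,w)=\sum_{n,d}Z^\delta_n(d)\,t^nw^d/(q)_n$, where
\[
G^+(t,w)=\frac{(t^2)_\infty}{(tw)_\infty(t)_\infty(t/w)_\infty},\qquad
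G^0(t,w)=\frac{1-tw}{1+t}\,G^+(t,w),\qquad G^-(t,w)=G^+(qt,qw).
\]
Thus $Z^\delta_0(d)$ is $1$ for $d=0$, and $Z_n^\delta(d)=0$ for $|d|>n$. Also $Z_n^+(-d)=Z_n^+(d)$ and $Z_n^-(d)=q^{n+d}Z_n^+(d)$.

The $q$-binomial theorem gives $\sum_{i,j\geq0}q^{ij}x^iy^j/((q)_i(q)_j)=(xy)_\infty/((x)_\infty(y)_\infty)$. So $Z_n^+$ is the Andrews--Baxter trinomial \cite{AB},
\begin{equation}\label{eq:tri}
Z_n^+(d)=\sum_{\substack{i-j=d\\ i,j\geq0,\ i+j\leq n}}\frac{q^{ij}(q)_n}{(q)_i(q)_j(q)_{n-i-j}},\qquad\lim_{n\to\infty}Z_n^+(d)=\frac1{(q)_\infty}.
\end{equation}
The limit is the Durfee rectangle identity.

\begin{lem}\label{lem:tri}
Put $\kappa(\gamma,\delta)=\min(1+\gamma,1-\delta)$. For $n\geq1$,
\begin{equation}\label{eq:rec}
Z_n^\delta(d)=\sum_{\gamma\in\{+,0,-\}}q^{n\kappa(\gamma,\delta)}Z_{n-1}^\gamma(d-\gamma).
\end{equation}
Moreover, $R_n(d)=Z_n^0(d+1)+Z_n^+(d)-Z_n^+(d+1)$ and $S_n(d)=Z_n^0(d)+q^dZ_n^+(d+1)$ satisfy
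\begin{equation}\label{eq:sym}
R_n(-d)=q^dR_n(d),\qquad S_n(d)=q^{2d+1}S_n(-d-1).
\end{equation}
\end{lem}
\begin{proof}
Omit the arguments $(t,w)$. The products give
\[
G^+(qt,w)=\frac{1-t/w}{1-qt^2}\,G^0,\qquad G^-=\frac{1-qtw}{1-qt^2}\,G^0 .
\]
It follows that
\[
G^0=G^+(qt,w)+\frac tw G^-,\qquad G^-=G^0-qtw\,G^+(qt,w),\qquad
G^+-G^+(qt,w)=twG^++tG^0+\frac twG^- .
\]
Write $A=Z^+_{n-1}(d-1)$, $B=Z^0_{n-1}(d)$ and $C=Z^-_{n-1}(d+1)$. The third identity gives $Z_n^+(d)=A+B+C$. The first then gives $Z_n^0(d)=q^nA+q^nB+C$, and the second gives $Z_n^-(d)=q^{2n}A+q^nB+C$. This is \eqref{eq:rec}.

The generating function of $R_n(d)$ is $G^+\cdot(1-t/w)/(1+t)$, which is invariant under $w\mapsto q/w$. That of $S_n(d)$ is
\[
G^0+(qw)^{-1}G^+(t,qw)=\frac{1+(qw)^{-1}}{1+t}\,G^+(t,qw),
\]
and $G^+(t,qw)$ is invariant under $qw\mapsto(qw)^{-1}$. These two symmetries are \eqref{eq:sym}.
\end{proof}

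Recall that $N=\ell+3$ and $s=c+1$, so that $0<s<N/2$. On the set $O=\{\pm(s+Nj):j\in\ZZ\}$, let $\varepsilon(x)$ be the sign $\pm$, and put
\[
e(s+Nj)=\tfrac12N(3j^2-j)+3sj,\qquad e(-s-Nj)=\tfrac12N(3j^2+j)+s(3j+1).
\]
The involutions $x\mapsto-x$ and $x\mapsto N-x$ of $O$ both reverse $\varepsilon$, and
\begin{equation}\label{eq:e}
e(-x)=e(x)+x,\qquad e(N-x)=e(x)+N-2x .
\end{equation}
By the quintuple product identity, $\sum_{x\in O}\varepsilon(x)q^{e(x)}$ is the numerator of \eqref{eq:chi}.

\begin{prop}\label{prop:count}
Extend each element of $\mathcal P_n$ by zeros. Then
\begin{equation}\label{eq:fin}
\sum_{\ba\in\mathcal P_n}q^{E(\ba)}=\sum_{x\in O}\varepsilon(x)q^{e(x)}Z_n^+(1-x).
\end{equation}
Consequently, the sum of $q^{E(\ba)}$ over all paths from $c$ is $\chi_c(q)$.
\end{prop}
\begin{proof}
For $b\in\ZZ$, put $Y_n^\delta(b)=\sum_{x\in O}\varepsilon(x)q^{e(x)}Z_n^\delta(b+1-x)$. By \eqref{eq:rec},
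\begin{equation}\label{eq:Yrec}
Y_n^\delta(b)=\sum_\gamma q^{n\kappa(\gamma,\delta)}Y_{n-1}^\gamma(b-\gamma).
\end{equation}
We have three boundary identities:
\begin{align}
Y_n^0(0)+Y_n^+(-1)-Y_n^+(0)&=\sum_x\varepsilon(x)q^{e(x)}R_n(-x)=0,\label{eq:b1}\\
Y_n^-(k+1)&=q^n\sum_x\varepsilon(x)q^{e(x)+N/2-x}Z_n^+(N/2-x)=0&&(\ell\text{ odd}),\label{eq:b2}\\
q^{n+1}Y_n^0(k)+Y_n^-(k+1)&=q^{n+1}\sum_x\varepsilon(x)q^{e(x)}S_n\big(\tfrac{N-1}2-x\big)=0&&(\ell\text{ even}).\label{eq:b3}
\end{align}
In \eqref{eq:b1}, the terms $x$ and $-x$ cancel by \eqref{eq:sym} and \eqref{eq:e}. In \eqref{eq:b2} and \eqref{eq:b3}, the terms $x$ and $N-x$ cancel, by \eqref{eq:e} together with the evenness of $Z_n^+$ and \eqref{eq:sym}, respectively.

For an allowed step $(b,b+\delta)$, let $X_n^\delta(b)$ be the sum of $q^{H_1+2H_2+\dots+nH_n}$ over all sequences $(a_0,\dots,a_{n+1})$ with allowed steps, $a_0=c$, $a_n=b$ and $a_{n+1}=b+\delta$. We claim that
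\[
X_n^\delta(b)=Y_n^\delta(b)\quad\text{for }(b,\delta)\neq(0,0),\qquad X_n^0(0)=Y_n^+(0).
\]
This holds for $n=0$, because $s$ is the only element of $O$ in $[1,k+1]$. For the inductive step, we split the sum according to $a_{n-1}$. Note that $H(b-\gamma,b,b+\delta)=\kappa(\gamma,\delta)$ when $b>0$.

If $0<b<k$, the recursion for $X$ is exactly \eqref{eq:Yrec}. If $b=k>0$, it is \eqref{eq:Yrec} with some terms missing. For odd $\ell$ the missing term is $Y^-_{n-1}(k+1)$. For even $\ell$ we have $\delta=-1$, and the missing terms are $q^nY^0_{n-1}(k)+Y^-_{n-1}(k+1)$. These vanish by \eqref{eq:b2} and \eqref{eq:b3}.

If $b=0$, then $H_n=0$, so $X_n^\delta(0)=Y_{n-1}^-(1)+Y_{n-1}^+(0)$. (When $\ell=1$ the first term is absent, but it is zero by \eqref{eq:b2}.) This equals $Y_n^+(0)$ by \eqref{eq:Yrec} and \eqref{eq:b1}, which proves the claim.

The equality $X_n^0(0)=Y_n^+(0)$ is \eqref{eq:fin}. For the last assertion, let $n\to\infty$ and use \eqref{eq:tri}.
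\end{proof}

\section{The bases of $A_2^{(2)}$ modules}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The admissible pairs are exactly the pairs $(\ba,\bm(\ba)+\mu)$ with $\mu$ a partition. By Proposition \ref{prop:count}, their generating function by the \emph{size} $\sum_im_i$ is $\chi_c(q)/(q)_\infty$. By \eqref{eq:free}, this is also the graded dimension of $\tL_c$.

Fix $d$, and take $n>\max(d+k,\ \ell(d+c))$. We first match finite and infinite sequences. If $(\ba,\bm)$ is admissible of size at most $d$, then $m_i=H_i=0$ for $i>d$. If some $i>d$ had $a_i\geq a_{i-1}$ and $a_i>0$, then $H_i=0$ would force $a_{i+1}>a_i$, and the path would rise forever. So after time $d$ the path descends to $0$ and stays there, and $a_i=0$ for $i\geq d+k$. Conversely, an admissible term of length $n$ stays admissible when extended by zeros. Thus admissible pairs of size at most $d$ are the same as admissible terms of length $n$ and size at most $d$.

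By Proposition \ref{prop:inj}, the image under $F_n$ of the degree $d$ part of $\tL_c^\vee$ has dimension equal to the number of admissible terms of size $d$. The number of distinct leading terms in a finite-dimensional space equals its dimension, and by Proposition \ref{prop:lead} these leading terms are admissible. So every admissible term $\alpha$ of size $d$ is the leading term of $F_n(\xi_\alpha)$ for some $\xi_\alpha$ of degree $d$. This means that
\begin{equation}\label{eq:triang}
\langle\xi_\alpha,M(\alpha)\rangle\neq0,\qquad\langle\xi_\alpha,M(\alpha')\rangle=0\quad\text{for }\alpha'\succ\alpha .
\end{equation}
Hence the admissible monomials of size $d$ are linearly independent. Their number is the dimension of the degree $d$ part of $\tL_c$, and (1) follows.

For (2), let $\alpha=(\ba,\bm(\ba)+\mu)$ have size $d$, with $\mu$ nonempty. The argument above also applies in degree $E(\ba)<d$, with the same $n$. Multiplication by the monomial symmetric function indexed by $\mu$ adds $\mu$ to the exponents of a leading term. So we may choose $\xi_\alpha$ to be the product of $\xi_{(\ba,\bm(\ba))}$ and this symmetric function. The function has no constant term, so this $\xi_\alpha$ vanishes on $\Omega_c$.

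Now expand a nonzero $\omega\in\Omega_c$ of degree $d$ in the basis from (1), and let $\alpha$ be the smallest term that occurs. By \eqref{eq:triang}, $\langle\xi_\alpha,\omega\rangle\neq0$. Therefore $\alpha$ is minimal.

It follows that the graded map from $\Omega_c$ to the span of the minimal monomials, which discards all other monomials, is injective. By Proposition \ref{prop:count}, both spaces have graded dimension $\chi_c(q)$, so the map is an isomorphism. The vectors $\omega(\ba)$ are the preimages of the minimal monomials.
\end{proof}

The proof shows that every other monomial in $\omega(\ba)$ is larger than $M(\ba,\bm(\ba))$ in the order $\succ$. It also gives a meaning to the polynomials \eqref{eq:fin} for each finite $n$.

\begin{cor}
For every $n\geq1$, the space $F_n(\tL_c^\vee)$ is a free module over the symmetric polynomials in $z_1,\dots,z_n$. It has one generator of degree $E(\ba)$ for each $\ba\in\mathcal P_n$.
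\end{cor}
\begin{proof}
Extend an admissible term of length $n$ by zeros. By the proof above, the extension is the leading term of some $F_{n'}(\xi)$ with $n'\geq n$. Since $\Phi_0^{00}v_0=v_0$, the coefficients of $F_n(\xi)$ are the coefficients in $F_{n'}(\xi)$ of the terms extended by zeros. So the original term is the leading term of $F_n(\xi)$.

For each $\ba\in\mathcal P_n$, choose a homogeneous element with leading term $(\ba,\bm(\ba))$. Among the products of these elements with monomial symmetric polynomials, each admissible term occurs exactly once as a leading term. By Proposition \ref{prop:lead}, these products form a basis.
\end{proof}

\section{Examples}

For $\ell\geq2$ and $c=0$, the first vacuum vector after $v_0$ is
\[
\omega(0,1,0,\dots)=\Phi^{01}_2\Phi^{10}_0v_0-\Phi^{00}_2v_0 .
\]
Indeed, \eqref{eq:BPhi} shows that $B_2$ and $B_1^2$ send each of the two monomials to $v_0$. Moreover, $B_1$ is injective on the degree one part of $\tL_0$, which is spanned by $B_{-1}v_0$.

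\subsection{Level $2$}
A path is determined by the positions $i\geq1$ at which $a_i=1$. No two of these are adjacent, and each contributes $2i$ to $E$. Position $1$ is excluded when $c=1$. So the bases of $\Omega_0$ and $\Omega_1$ are counted by the two Rogers--Ramanujan sums, with $q$ replaced by $q^2$.

\subsection{Level $3$}
For $c=0$, the set of positions at height $1$ is an arbitrary finite set of positive integers. The degree $E$ is the sum of its elements, where an element with no neighbour in the set is counted twice. The generating function is Capparelli's product $1/(q^2,q^3,q^9,q^{10};q^{12})_\infty$.

\subsection{Levels $4$ and $6$}
Table \ref{tab:six} lists the nonzero paths from $c=0$ at level $6$ with $E\leq7$. We write $a_1a_2\cdots$ and omit the final zeros.

\begin{table}[ht]
\caption{The first basis vectors of $\Omega_0$ at level $6$}\label{tab:six}
\renewcommand{\arraystretch}{1.3}
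\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$E$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline\hline
paths & $1$ & $11$ & $01,\ 121$ & $011,\ 1221$ & $001,\ 111,\ 0121,\ 12321$ & $0011,\ 1121,\ 01221$\\ \hline
\end{tabular}
\end{table}

This agrees with
\[
\frac{1}{(q^2,q^3,q^4,q^5,q^6,q^{12},q^{13},q^{14},q^{15},q^{16};q^{18})_\infty}
=1+q^2+q^3+2q^4+2q^5+4q^6+3q^7+\cdots .
\]
For level $4$, delete the paths that reach height $3$ or contain the step $(2,2)$. The remaining paths give $1+q^2+q^3+2q^4+q^5+3q^6+2q^7+\cdots$, which is the beginning of Nandi's product $1/(q^2,q^3,q^4,q^{10},q^{11},q^{12};q^{14})_\infty$.

\end{document}
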